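\documentclass{amsart}

\usepackage[a4paper,margin=1in,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Iso}{Iso}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}

\title[The isometry group of the Gurarij space]{A short proof that the linear isometry group of the Gurarij space is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Gurarij space ; dual unit ball ; $g$-embedding ; universal Polish group}
\subjclass[2020]{46B04 ; 22A05 ; 46E15}

\begin{abstract}
  Embed a separable normed space in the space of continuous functions on its dual unit ball, and repeat.
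  We show that the limit of the resulting chain is always the Gurarij space.

  This yields a short proof of Ben Yaacov's theorem that every separable normed space is $g$-embeddable in the Gurarij space, whose linear isometry group therefore contains every Polish group.
\end{abstract}

\maketitle

\section*{Introduction}

All normed spaces in this note are real.
The surjective isometries of a normed space $E$ form a topological group $\Iso(E)$ under point-wise convergence, and the linear ones form a subgroup $\Iso_L(E)$.
Both are Polish if $E$ is separable and complete.
A Polish group is \emph{universal} if every Polish group is topologically isomorphic to one of its subgroups.

Uspenskij \cite{Usp90} deduced the universality of the isometry group of the Urysohn space from Katětov's construction of that space \cite{Kat88}, and later asked about $\Iso_L(\bG)$, where $\bG$ is the Gurarij space (Definition~\ref{dfn:Gurarij}).
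Ben Yaacov \cite{Ben14} proved that this group is universal too.
He obtained the stronger statement that any separable normed space $E$ admits a \emph{$g$-embedding} in $\bG$: it can be placed in $\bG$ so that its isometries extend to $\bG$ by means of a continuous group homomorphism.
We give a simpler proof of both statements.
To explain the simplification, we first outline the argument of \cite{Ben14}, which is the only earlier proof known to us.

One needs a way of enlarging $E$ which preserves separability, carries a continuous action of $\Iso_L(E)$, and approximately realises the one-point extensions of finite-dimensional subspaces of $E$.
Repeating it $\omega$ times then produces $\bG$.
(Kubiś and Mašulović \cite{KM17} study this scheme in general, under the name of \emph{Katětov functors}.)
In \cite{Ben14} the enlargement is built freely out of the one-point extensions themselves.
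These are coded by convex Katětov functions, among which one retains the limits of finitely supported Katětov functions.
The result is only a metric space, and is made linear by a relative version of the Arens-Eells construction.
Amalgamation results of Henson are used twice, first to see that this construction preserves distances, and then to verify the Gurarij property in the limit.

Our observation is that a classical enlargement already does all that is required, namely the space of continuous functions on the unit ball of $E^*$.
Separability and continuity of the action follow at once from the Stone-Weierstrass Theorem, and a one-point extension is realised by an explicit function, the infimum which appears in the usual proof of the Hahn-Banach Theorem.
No spaces of Katětov functions, Arens-Eells spaces or amalgams are needed, and no new norm has to be constructed.
Besides basic textbook theorems, we quote the uniqueness of $\bG$, which only serves to identify the Gurarij space we construct with any other, and the Mazur-Ulam Theorem, which only serves to deal with isometries that move the origin.
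Both are quoted in \cite{Ben14} for the same purposes.

The ingredients have a history.
Representing vectors as functions on the dual ball goes back to Banach and Mazur \cite[Chapter~XI, \S 8]{Ban32}, and the action of $\Iso_L(E)$ on that ball underlies Uspenskij's first universal group \cite{Usp86}.
Our explicit function is essentially the Legendre-Fenchel conjugate of a convex Katětov function, a tool used by Ben Yaacov and Henson \cite{BH17} to characterise isolated types (see Remark~\ref{rmk:Legendre}).
The overall plan, including the reduction to one-point extensions and the final appeal to the theorems of Mazur-Ulam and Teleman, is taken from \cite{Ben14}.
What appears to be new is that iterating the Banach-Mazur embedding yields $\bG$, and the resulting proof.

Section~\ref{sec:DualBall} describes the enlargement, and Section~\ref{sec:Extension} contains the extension lemma on which the proof rests.
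In Section~\ref{sec:Main} we pass to the limit and deduce the theorem.

\section{Continuous functions on the dual ball}
\label{sec:DualBall}

\begin{dfn}
  \label{dfn:Sharp}
  For a normed space $E$, let $B(E^*)$ be the closed unit ball of $E^*$ with the weak$^*$ topology, in which it is compact, and let
  \begin{gather*}
    E^\sharp = C\bigl( B(E^*) \bigr),
  \end{gather*}
  with the supremum norm.
  We identify $x \in E$ with the function $\lambda \mapsto \lambda(x)$.
  By the Hahn-Banach Theorem, this makes $E$ a normed subspace of $E^\sharp$.
  For $g \in \Iso_L(E)$ and $f \in E^\sharp$ we set $(g^\sharp f)(\lambda) = f(\lambda \circ g)$.
\end{dfn}

\begin{rmk}
  \label{rmk:Dense}
  Let $H$ be a topological group and $F$ a normed space.
  A homomorphism $\rho\colon H \rightarrow \Iso_L(F)$ is continuous as soon as the orbit map $h \mapsto \rho(h) x$ is continuous for all $x$ in a dense subset of $F$.
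  Indeed, if $x_n \rightarrow x$, then the orbit maps of the $x_n$ converge uniformly to that of $x$.
\end{rmk}

\begin{lem}
  \label{lem:Sharp}
  Let $E$ be a normed space.
  Then $g \mapsto g^\sharp$ is a continuous homomorphism $\Iso_L(E) \rightarrow \Iso_L(E^\sharp)$, and $g^\sharp$ extends $g$.
  If $E$ is separable, then $E^\sharp$ is separable too.
\end{lem}
\begin{proof}
  Since $\lambda \mapsto \lambda \circ g$ is a homeomorphism of $B(E^*)$, the map $g^\sharp$ is an isometric automorphism of the algebra $E^\sharp$.
  The identities $(gh)^\sharp = g^\sharp h^\sharp$ and $g^\sharp x = gx$, for $x \in E$, follow from the definition.

  The members of $E$ separate the points of $B(E^*)$.
  By the Stone-Weierstrass Theorem, the functions $p(x_1,\ldots,x_k)$, where $p$ is a polynomial and $x_i \in E$, are therefore dense in $E^\sharp$.
  The orbit map of such a function is $g \mapsto p(gx_1,\ldots,gx_k)$, which is continuous, so Remark~\ref{rmk:Dense} applies.
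  These functions remain dense if we require $p$ to have rational coefficients and the $x_i$ to lie in a given dense subset of $E$, whence the last assertion.
\end{proof}

\section{One-point extensions}
\label{sec:Extension}

\begin{dfn}
  A linear map $\psi$ between normed spaces is \emph{$\varepsilon$-isometric} if $\bigl| \|\psi x\| - \|x\| \bigr| \leq \varepsilon \|x\|$ for every $x$ in its domain.
\end{dfn}

\begin{lem}
  \label{lem:Extension}
  Let $E$ be a normed space, $F = A \oplus \bR v$ a finite-dimensional normed space, and $0 \leq \delta < \varepsilon < 1$.
  Then every $\delta$-isometric map $\psi\colon A \rightarrow E$ extends to an $\varepsilon$-isometric map $\varphi\colon F \rightarrow E^\sharp$.
\end{lem}
\begin{proof}
  Let $m = 1 - \varepsilon$ and $M = 1 + \varepsilon$, so $\|\psi\| < M$ and $\|\psi a\| \geq m\|a\|$ for $a \in A$.
  For $\lambda \in B(E^*)$ define
  \begin{gather}
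    \label{eq:u}
    u(\lambda) = \inf_{a \in A} \, \bigl[ M \|v + a\| - \lambda(\psi a) \bigr].
  \end{gather}

  \emph{Continuity.}
  The expression in brackets is at least $(M - \|\psi\|) \|a\| - M\|v\|$, and equals $M\|v\|$ at $a = 0$.
  We may therefore restrict the infimum to $\|a\| \leq R$, where $R = 2M\|v\| / (M - \|\psi\|)$.
  Hence $u$ is finite and
  \begin{gather*}
    |u(\lambda) - u(\lambda')| \leq R \, \|\lambda \circ \psi - \lambda' \circ \psi\|_{A^*}.
  \end{gather*}
  As $A$ is finite-dimensional, $\lambda \mapsto \lambda \circ \psi$ is weak$^*$-to-norm continuous, so $u \in E^\sharp$.

  Extend $\psi$ to a linear map $\varphi\colon F \rightarrow E^\sharp$ by $\varphi v = u$.
  By homogeneity, it is enough to prove that $m\|x\| \leq \|\varphi x\| \leq M\|x\|$ when $x = v + b$ with $b \in A$.
  For such $x$, replacing $a$ with $b + a$ in \eqref{eq:u} gives
  \begin{gather}
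    \label{eq:phi}
    (\varphi x)(\lambda) = u(\lambda) + \lambda(\psi b) = \inf_{a \in A} \, \bigl[ M \|x + a\| - \lambda(\psi a) \bigr].
  \end{gather}

  \emph{Upper bound.}
  The bracket in \eqref{eq:phi} equals $M\|x\|$ at $a = 0$, and is always at least $M\|x + a\| - M\|a\| \geq -M\|x\|$.
  Thus $|(\varphi x)(\lambda)| \leq M\|x\|$ for all $\lambda \in B(E^*)$.

  \emph{Lower bound.}
  Choose $\mu \in B(F^*)$ with $\mu(x) = \|x\|$.
  Since $|m\mu(a)| \leq \|\psi a\|$, the rule $\psi a \mapsto m\mu(a)$ defines a linear functional of norm at most one on $\psi A$, which extends to some $\lambda \in B(E^*)$ by the Hahn-Banach Theorem.
  For this $\lambda$ and every $a \in A$,
  \begin{gather*}
    M\|x + a\| - \lambda(\psi a) \geq m\mu(x + a) - m\mu(a) = m\|x\|.
  \end{gather*}
  By \eqref{eq:phi}, $\|\varphi x\| \geq (\varphi x)(\lambda) \geq m\|x\|$.
\end{proof}

\begin{rmk}
  \label{rmk:Legendre}
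  The number $u(\lambda)$ is the greatest value at $v$ of an extension of $\lambda \circ \psi$ to $F$ of norm at most $M$.
  In other words, we perform the Hahn-Banach extension step for all $\lambda$ at once, and the slack $\|\psi\| < M$ makes the outcome continuous in $\lambda$.
  To compare with \cite{Ben14,BH17}, let $\xi(a) = \|v - a\|$ be the convex Katětov function of $v$ over $A$.
  Then $u(\lambda) = -(M\xi)^*(-\lambda \circ \psi)$, where the star denotes the Legendre-Fenchel conjugate.
\end{rmk}

\section{Main Theorem}
\label{sec:Main}

\begin{dfn}[Gurarij \cite{Gur66}]
  \label{dfn:Gurarij}
  A separable Banach space $G$ is a \emph{Gurarij space} if, whenever $A \subseteq F$ are finite-dimensional normed spaces and $\varepsilon > 0$, every linear isometric embedding $A \rightarrow G$ extends to an $\varepsilon$-isometric map $F \rightarrow G$.
\end{dfn}

The following is what entitles one to speak of \emph{the} Gurarij space $\bG$.

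\begin{fct}[Lusky \cite{Lus76}; see \cite{KS13} for an elementary proof]
  \label{fct:Unique}
  Any two Gurarij spaces are linearly isometric.
\end{fct}

\begin{dfn}
  \label{dfn:Tower}
  Given a normed space $E$, let $E_0 = E$ and $E_{n+1} = E_n^\sharp \supseteq E_n$, and let $E_\omega$ be the completion of $\bigcup_n E_n$.
\end{dfn}

\begin{lem}
  \label{lem:Gurarij}
  For every separable normed space $E$, the space $E_\omega$ is a Gurarij space.
\end{lem}
\begin{proof}
  It is separable by Lemma~\ref{lem:Sharp}.
  Let $A \subseteq F$ be finite-dimensional, let $\psi\colon A \rightarrow E_\omega$ be a linear isometric embedding, and let $0 < \varepsilon < 1$.
  Fix a linear projection $P$ of $F$ onto $A$, let $k = \dim F/A$, and choose $0 < \delta_0 < \cdots < \delta_k \leq \varepsilon/2$ with $\delta_0 \|P\| \leq \varepsilon/2$.

  Approximating the images of a basis of $A$, we find $n$ and a linear map $\psi_0\colon A \rightarrow E_n$ with $\|\psi - \psi_0\| \leq \delta_0$.
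  In particular, $\psi_0$ is $\delta_0$-isometric.
  Adding one dimension at a time, $k$ applications of Lemma~\ref{lem:Extension} extend $\psi_0$ to a $\delta_k$-isometric map $\psi_k\colon F \rightarrow E_{n+k}$.
  Then
  \begin{gather*}
    \varphi = \psi_k + (\psi - \psi_0) P \colon F \rightarrow E_\omega
  \end{gather*}
  agrees with $\psi$ on $A$, and is $\varepsilon$-isometric since $\|\varphi - \psi_k\| \leq \varepsilon/2$.
\end{proof}

We now turn to isometries.

\begin{dfn}[Uspenskij \cite{Usp08}]
  \label{dfn:gEmbedding}
  An isometric inclusion $E \subseteq F$ is a \emph{$g$-embedding} if each $h \in \Iso(E)$ can be assigned an extension $\Theta h \in \Iso(F)$ in such a way that $\Theta$ is a continuous homomorphism.
\end{dfn}

\begin{fct}[Mazur-Ulam, see {\cite[Theorem~1.3.5]{FJ03}}]
  \label{fct:MazurUlam}
  A surjective isometry between real normed spaces is affine.
\end{fct}

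\begin{lem}
  \label{lem:gEmbedding}
  For every normed space $E$, the inclusion $E \subseteq E_\omega$ is a $g$-embedding, and $\Iso_L(E)$ is topologically isomorphic to a subgroup of $\Iso_L(E_\omega)$.
\end{lem}
\begin{proof}
  For $g \in \Iso_L(E)$ let $g_0 = g$ and $g_{n+1} = g_n^\sharp$.
  By Lemma~\ref{lem:Sharp}, each $g \mapsto g_n$ is a continuous homomorphism and $g_{n+1}$ extends $g_n$.
  The $g_n$ therefore have a unique common extension $g_\omega \in \Iso_L(E_\omega)$, and $g \mapsto g_\omega$ is a homomorphism.
  It is continuous by Remark~\ref{rmk:Dense}, and its inverse, being restriction to $E$, is continuous as well.
  This proves the second assertion.

  For the first, write $\tau_x$ for translation by $x$, in either space.
  By Fact~\ref{fct:MazurUlam}, every $h \in \Iso(E)$ is uniquely of the form $\tau_x g$ with $x \in E$ and $g \in \Iso_L(E)$.
  Both $x = h(0)$ and $g = h - h(0)$ depend continuously on $h$, hence so does the extension $\Theta h = \tau_x g_\omega$.
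  Finally, $\Theta$ is a homomorphism, because the rule $(\tau_x g)(\tau_y g') = \tau_{x + gy} \, g g'$ holds in both spaces and $g_\omega y = gy$ for $y \in E$.
\end{proof}

\begin{fct}[Teleman \cite{Tel57}]
  \label{fct:Teleman}
  For every Polish group $H$ there is a separable normed space $E$ such that $H$ is topologically isomorphic to a subgroup of $\Iso_L(E)$.
\end{fct}
\begin{proof}
  We include the standard argument.
  The Birkhoff-Kakutani Theorem provides a bounded, compatible, left-invariant metric $d$ on $H$.
  The functions $d_k = d(k,\cdot) \in \ell^\infty(H)$, for $k \in H$, satisfy $\|d_k - d_{k'}\| = d(k,k')$, so their linear span $E$ is separable.
  The left translation $(L_h f)(t) = f(h^{-1} t)$ is a linear isometry of $\ell^\infty(H)$ which sends $d_k$ to $d_{hk}$.
  It follows that $h \mapsto L_h|_E$ is a continuous homomorphism $H \rightarrow \Iso_L(E)$.
  It is a homeomorphism onto its image because $\|L_h d_1 - L_{h'} d_1\| = d(h,h')$.
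\end{proof}

\begin{thm}[Ben Yaacov \cite{Ben14}]
  \label{thm:Main}
  Every separable normed space admits a linear $g$-embedding in $\bG$, and $\Iso_L(\bG)$ is a universal Polish group.
\end{thm}
\begin{proof}
  If $E$ is a separable normed space, then $E_\omega$ is linearly isometric to $\bG$ by Lemma~\ref{lem:Gurarij} and Fact~\ref{fct:Unique}.
  Lemma~\ref{lem:gEmbedding} then gives the first assertion, as well as an embedding of topological groups $\Iso_L(E) \hookrightarrow \Iso_L(\bG)$.
  Choosing $E$ as in Fact~\ref{fct:Teleman} gives the second.
\end{proof}

\end{document}
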